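\documentclass{amsart}
\usepackage{amssymb,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\Vol}{Vol}

\title{Simplifying relations cut out a web basis only in rank at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Webs are planar graphs that encode the invariant tensors of a Lie algebra or quantum group. In rank at most two, finitely many local relations replace a small face by simpler webs, and the webs to which no relation applies form a basis. These are Kuperberg's non-elliptic bases, and extending them to higher rank has been a central problem about webs since 1996.

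We prove that this construction has no extension to any simple Lie algebra of rank at least three. The result allows any finite set of edge labels and any finite set of invariant tensors as vertices. It applies to relations that, like Kuperberg's, lower a weighted count of vertices and do not increase distances between boundary faces. For the usual $\mathfrak{sl}_r$ webs with $r\geq 4$ we prove more: any finite set of local relations needs on the order of $N^{3/2}$ successive steps, at least, to evaluate some closed webs with $N$ vertices. In particular, relations that lower the number of vertices cannot even evaluate closed webs.
\end{abstract}

\section{Introduction}

A web is a labeled planar graph that stands for an invariant vector in a tensor product of representations. Linear relations among the vectors become local relations among the graphs, so that questions about invariants, quantum link polynomials, and symmetric group representations can be answered by drawing pictures.

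This works best in small rank. For $\mathfrak{sl}_2$ one deletes circles, and the crossingless matchings that remain form a basis. For $\mathfrak{sl}_3$ one also removes bigons and squares, and the remaining {\em non-elliptic} webs form a basis. Kuperberg proved this, together with its analogues for $B_2$ and $G_2$ \cite{Kup}, and Sikora and Westbury extended all of these confluent systems to surfaces \cite{SW}. Three features make the systems useful: each relation lowers the number of vertices, no relation increases the distance between boundary faces, and the webs that cannot be simplified are a basis. For instance, Russell and Tymoczko use the second feature, in the form that shadows shrink under reduction, to prove that the $\mathfrak{sl}_3$ web basis is unitriangular with respect to the Specht basis \cite{RT}.

Kuperberg singled out the passage to higher rank as the main open problem of his theory. Much of the theory has since been extended. There are complete sets of relations in types $A$, $B$, and $C$ \cite{CKM,BER,BERT}. There are web bases in type $A$ built from a chosen base point \cite{Eli,Fon,Wes}. Gaetz, Pechenik, Pfannerer, Striker, and Swanson found a rotation-invariant basis for $\mathfrak{sl}_4$, which is defined using moves that do not simplify a web \cite{GPPSS}. However, as Russell and Tymoczko observe, the known relations for $\mathfrak{sl}_4$ and beyond do not visibly make webs simpler \cite{RT}, and finding non-elliptic bases in higher rank is listed as an open problem in \cite{BER}.

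One might hope that the trouble lies in the generators. Indeed, for $B_2$ Kuperberg obtained simplifying relations only after introducing a new tetravalent vertex. So the basic question is {\bf whether some choice of generators gives simplifying relations and a basis of reduced webs in higher rank}. Our first main result says that no choice does.

\begin{maintheorem}
Let $\g$ be a complex simple Lie algebra. The following are equivalent, both for $\g$ and for $U_q(\g)$ at generic $q$.
\begin{enumerate}
\item There are finitely many edge labels, vertices, and local relations such that each relation lowers the weighted number of vertices, no relation increases the weighted distance between boundary faces, and the reduced webs form a basis of the invariant space for every boundary.
\item The rank of $\g$ is at most two.
\end{enumerate}
\end{maintheorem}

The precise statement is Theorem \ref{thm:main}. Edges may carry reducible representations, several labels may carry the same representation, vertices may be arbitrary invariant tensors, and the weights may be arbitrary positive numbers.

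For the usual trivalent $\mathfrak{sl}_r$ webs we can drop both the condition on distances and the condition that reduced webs form a basis. The precise statements are Theorem \ref{thm:cube} and Corollary \ref{cor:cube}.

\begin{maintheorem}
Let $r\geq 4$ and fix any finite set of local relations among $\mathfrak{sl}_r$ webs. There are $c>0$ and closed webs with $N$ vertices, for arbitrarily large $N$, whose evaluation requires at least $cN^{3/2}$ successive applications of the relations. If every relation lowers the number of vertices, then some closed webs cannot be evaluated at all.
\end{maintheorem}

These results do not rule out web bases in higher rank, nor systems that include moves preserving the number of vertices. They show that steps which fail to simplify, such as the moves of \cite{GPPSS}, cannot be avoided.

The closest earlier work that we know is Hagemeyer's thesis \cite{Hag}. It studies particular presentations through a generalized notion of confluence, with positive results for $\mathfrak{sl}_4$ and counterexamples for some non-simple Lie algebras. We know of no earlier obstruction that is independent of the generators. Our first proof uses the diamond lemma for graphs on surfaces \cite{SW}, and it is modeled on the fact that $\mathbb{Z}^2$ has no finite confluent length-reducing presentation \cite{Die}. Our second proof combines the geometric view of dual graphs of webs from \cite{FKK} with the kind of filling argument that excludes $\mathbb{Z}^3$ from systolic groups \cite{JS}.

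We now sketch the argument. Section \ref{sec:webs} defines webs and simplifying relations. Section \ref{sec:cyl} moves from the disk to the cylinder. There, a loop running around the cylinder commutes with every web, and webs evaluate to Laurent polynomials in $\ell-1$ variables, where $\ell$ is the rank. Section \ref{sec:cuts} proves three lemmas on the shape of reduced cylindrical webs. Section \ref{sec:main} combines them. If multiplying by a loop increases the size of a long reduced web, then the growth happens near the top and also near the bottom, so the web is periodic. There are few periodic webs, too few to account for Laurent polynomials in two or more variables. Section \ref{sec:closed} treats closed $\mathfrak{sl}_r$ webs and ends with some open problems.

\section{Webs and simplifying relations}\label{sec:webs}

This section sets up webs for an arbitrary choice of generators and isolates the properties of Kuperberg's relations.

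Let $\g$ be a complex simple Lie algebra of rank $\ell$ with weight lattice $\Lambda$. Let $\CC$ be either the category of finite-dimensional representations of $\g$ over $\kk=\mathbb{C}$, or the category of finite-dimensional type $1$ representations of $U_q(\g)$ over an algebraic closure $\kk$ of $\mathbb{C}(q)$. The category $\CC$ is semisimple and braided. We allow any pivotal structure, which accounts for the usual sign conventions. Every object is graded by $\Lambda$ and every morphism preserves the grading. An element $t$ of the torus $T=\operatorname{Hom}(\Lambda,\kk^\times)$ acts on vectors of weight $\mu$ by $t^\mu$.

\begin{definition}
A {\it set of generators} consists of the following data.
\begin{itemize}
\item A finite set of {\it labels} with an involution $\alpha\mapsto\alpha^*$. Each label has an object $X_\alpha$ of $\CC$ and a positive {\it length}. The labels $\alpha$ and $\alpha^*$ have dual objects and equal lengths, and some $X_\alpha$ has a nonzero weight. For a word $y$ in the labels, $X_y$ denotes the corresponding tensor product.
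\item A finite set of {\it vertex types}. Each consists of a nonempty word $y$, an invariant vector in $X_y$, and a positive {\it area}.
\end{itemize}
\end{definition}

\begin{definition}
A {\it web} on an oriented disk or cylinder is a finite embedded graph, possibly with vertex-free circles, that meets the boundary in univalent endpoints. Oriented edges and circles carry labels, and reversing an orientation applies $*$. Each interior vertex is modeled on a vertex type, up to those rotations that fix its vector.
\begin{itemize}
\item The {\it area} $|w|$ of a web $w$ is the sum of the areas of its vertices.
\item The {\it length} of a path is the sum of the lengths of the edges it crosses. Paths always avoid vertices and cross edges transversally.
\item The endpoints of a web in a disk divide the boundary into {\it segments}. The {\it distance} between two segments is the least length of a path joining them.
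\end{itemize}
\end{definition}

From now on ``vertex'' means interior vertex, and $\Delta$ is an upper bound for the valences of the vertices. A component of a web is {\it closed} if it misses the boundary. Webs in a disk are taken up to isotopy, and a web with boundary word $y$ evaluates to an invariant vector in $X_y$.

\begin{definition}\label{def:rel}
A {\it simplifying relation} is an identity $p=\sum_i c_ip_i$ between the invariants of webs in a disk with the same boundary, where $p$ is connected and has at least one vertex, such that for every $i$:
\begin{itemize}
\item[(R1)] $|p_i|<|p|$, and
\item[(R2)] the distance between any two segments in $p_i$ is at most their distance in $p$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:system}
Fix a set of generators and finitely many simplifying relations.
\begin{itemize}
\item A {\it reduction step} either replaces a left-hand side $p$, cut out of a web by an embedded disk, with $\sum_ic_ip_i$, or replaces a circle that bounds an empty disk with its scalar value.
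\item A web is {\it reduced} if no reduction step applies to it.
\item The data form a {\it Kuperberg system} if, for every word $y$, the reduced webs in a disk with boundary $y$ form a basis of the invariants of $X_y$.
\end{itemize}
\end{definition}

Every reduction step lowers the pair (area, number of circles) in lexicographic order, so reduction always terminates.

\begin{example}\label{ex:rank2}
Each simple Lie algebra of rank at most two has a Kuperberg system in which all lengths and areas equal $1$. For $A_1$ there are no vertices. For $A_2$, use the trivalent sources and sinks and the bigon and square relations. For $B_2$, use the four-dimensional representation, the tetravalent vertex, and the relations that remove faces with at most three sides. For $G_2$, use the seven-dimensional representation, the trivalent vertex, and the relations that remove faces with at most five sides. The relations satisfy (R1) and the reduced webs form bases by \cite{Kup}. In each left-hand side, the distance between two segments equals the least number of endpoints between them along the boundary. No web with the same boundary has a larger distance, so (R2) holds.
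\end{example}

We will use the basis property repeatedly through the next lemma.

\begin{lemma}\label{lem:finite}
In a Kuperberg system, only finitely many reduced webs in a disk have at most $b$ endpoints, for any given $b$. No closed component of a reduced web lies in a disk.
\end{lemma}

\begin{proof}
There are finitely many words with at most $b$ letters, and each has a finite-dimensional invariant space. If a closed component lies in a disk, then we can choose the disk so that its boundary misses the web. This gives a nonempty reduced web with empty boundary word. But the empty web is already a basis for that word.
\end{proof}

\section{Webs on a cylinder}\label{sec:cyl}

In this section and the next two, we fix a Kuperberg system. We first show that reduction on a cylinder has a well-defined outcome once webs with a narrow neck are discarded. We then evaluate cylindrical webs to Laurent polynomials.

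Webs on the cylinder $S^1\times[0,1]$ are taken {\em up to homeomorphisms that fix the boundary pointwise}. In particular we ignore Dehn twists. Each boundary circle has a chosen starting point, so it carries a word. When the words match, $uv$ denotes $u$ stacked above $v$. Up to homeomorphism there are only finitely many webs with bounded area, boundedly many endpoints, and no closed components.

\subsection{Normal forms}

Let $s\geq 1$ bound the number of vertices in a left-hand side, and let $L$ be $2s\Delta$ times the largest length of a label.

\begin{definition}
A {\it cut} of a web on the cylinder is a simple closed path that goes once around the cylinder. A web is {\it thin} if it has a cut of length at most $L$, and {\it thick} otherwise.
\end{definition}

A closed component that does not lie in a disk has a parallel cut of length zero. So by Lemma \ref{lem:finite}, a thick reduced web has no closed components. The next lemma is the only place where we use (R2).

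\begin{lemma}\label{lem:thin}
Every web produced by applying a reduction step to a thin web is thin.
\end{lemma}

\begin{proof}
Take a cut of length at most $L$ that is transverse to the boundary of the disk where the step occurs. By (R2), each of its arcs inside the disk can be replaced by a path in $p_i$ with the same ends and no greater length. The resulting closed path goes once around the cylinder, so it contains a cut. Deleting a circle does not increase lengths either.
\end{proof}

Given a word $x$, let $\WW_x$ be the vector space whose basis consists of the webs on the cylinder with top and bottom word $x$.

\begin{proposition}\label{prop:normal}
There is a linear map $\mathsf{N}$ from $\WW_x$ to the span of the thick reduced webs with the following properties.
\begin{enumerate}
\item $\mathsf{N}(w)=0$ if $w$ is thin, and $\mathsf{N}(w)=w$ if $w$ is thick and reduced.
\item $\mathsf{N}(w)=\sum_ic_i\mathsf{N}(w_i)$ whenever a reduction step rewrites $w$ as $\sum_ic_iw_i$.
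\item $\mathsf{N}(u)=\mathsf{N}(u')$ whenever $u$ and $u'$ are linear combinations of webs that agree outside a disk and have equal invariants inside it.
\end{enumerate}
\end{proposition}

\begin{proof}
We define $\mathsf{N}(w)$ and prove (2) by induction on the area and the number of circles. For thin webs, (2) follows from Lemma \ref{lem:thin}. For a thick web $w$ that is not reduced, we must show that any two steps give the same value of $\sum_ic_i\mathsf{N}(w_i)$.

If the two steps share no vertex, then they coincide or can be performed in disjoint disks. In the second case, induction shows that both values are obtained by performing both steps.

Suppose they share a vertex. The vertices and internal edges of the two left-hand sides form a connected graph $\Gamma$ with fewer than $2s$ vertices. If $\Gamma$ contained a cycle going around the cylinder, then a parallel cut would cross at most $2s\Delta$ edges, and $w$ would be thin. So a neighborhood of $\Gamma$ with its holes filled in is a disk, and both steps can be performed inside it. After either step, continue to reduce inside this disk for as long as possible. By induction this does not change the value. The two outcomes are combinations of reduced webs in the disk with the same invariant, so they are equal. This proves (2).

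For (3), reduce $u$ and $u'$ inside the given disk. The outcomes are again equal.
\end{proof}

Note that every web occurring in $\mathsf{N}(w)$ is obtained from $w$ by a sequence of reduction steps.

\subsection{Loops and weights}

Let $V$ be a simple summand of some $X_y$. Draw vertical strands labeled by $x$ together with a horizontal loop, colored by $V$, that passes over them. We may regard the loop as parallel strands labeled by $y$ that carry an idempotent. Since webs span all invariants, the idempotent and the crossings are linear combinations of webs. Choosing such combinations gives an element $z_V\in\WW_x$.

\begin{lemma}\label{lem:central}
For every $w\in\WW_x$ we have $\mathsf{N}(z_Vw)=\mathsf{N}(wz_V)$.
\end{lemma}

\begin{proof}
Slide the loop over $w$ from top to bottom. By naturality of the braiding, this is a sequence of identities each of which holds in a disk. Now apply Proposition \ref{prop:normal}(3).
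\end{proof}

The {\it height} $h(w)$ of a web on the cylinder is the least number of edges crossed by a path from the top to the bottom. The {\it degree} of a Laurent polynomial is the largest sum of the absolute values of the exponents in one of its monomials.

\begin{proposition}\label{prop:psi}
There are a word $x$, a Laurent polynomial ring $\OO$ in $\ell-1$ variables, a linear map $\psi:\WW_x\to\OO$, loops $z_1,\ldots,z_k\in\WW_x$ of the form $z_V$, and elements $f_1,\ldots,f_k\in\OO$ such that:
\begin{enumerate}
\item $\psi=\psi\circ\mathsf{N}$, and $\psi$ sends the identity web to $1$;
\item $\psi(z_jw)=f_j\psi(w)$ for all $w$;
\item $\OO$ is a finitely generated module over $\kk[f_1,\ldots,f_k]$; and
\item $\deg\psi(w)\leq C(h(w)+1)$ for all webs $w$ and some constant $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a label $\alpha$ and a nonzero weight $\omega$ of $X_\alpha$. Only finitely many words $y$ have total length at most $L$. Choose $m$ so large that $\lambda=m\omega$ is not a weight of $X_y$ for any of them, and put $x=\alpha^m$. Let $T'\subset T$ be the identity component of the kernel of $\lambda$. This is a torus of dimension $\ell-1$, and we let $\OO=\kk[T']$.

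Fix a vertical seam on the cylinder and an element $t\in T'$. Divide a web $w$ into horizontal slices, each containing one vertex, one local extremum, or one crossing of the seam. A slice of the first two kinds is a morphism in $\CC$. To a slice in which the last strand crosses the seam and becomes the first, assign the linear map $v_1\otimes v_2\mapsto tv_2\otimes v_1$. To a crossing in the other direction assign the inverse map. The composite is a weight-preserving linear operator $\varphi_t(w)$ on $X_x$.

All morphisms commute with $t$, so vertices and extrema can be moved across the seam. Hence $\varphi_t(w)$ is invariant under isotopy. A Dehn twist multiplies $\varphi_t(w)$ by $t^{\pm1}$, which acts trivially in weight $\lambda$. Choose a vector $v\in X_x$ of weight $\lambda$ and a linear form $v^*$ with $v^*(v)=1$. Then
$$\psi(w)(t)=v^*\bigl(\varphi_t(w)v\bigr)$$
is a well-defined element of $\OO$.

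The map $\psi$ respects reduction steps, since any disk can be moved off the seam. If $w$ is thin, then after an isotopy its short cut is horizontal. Thus $\varphi_t(w)$ factors through a space with no vectors of weight $\lambda$, and $\psi(w)=0$. This proves (1). After a homeomorphism, we may assume that the seam crosses at most $h(w)+2m$ edges. This proves (4).

For a suitable orientation of the loop, $\varphi_t(z_V)$ is the partial trace over $V$ of the $R$-matrix composed with the actions on $V$ of $t$ and of the pivotal element, which lies in $T$. The $R$-matrix is the sum of a diagonal operator and terms that change the weight in $V$, and those terms have partial trace zero. The diagonal operator acts on a tensor of weights $\mu$ and $\lambda$ by $q^{\pm(\mu,\lambda)}$, or by $1$ in the classical case. So $\varphi_t(z_V)$ acts in weight $\lambda$ by the scalar $\chi_V(tt_0)$, where $\chi_V$ is the character of $V$ and $t_0\in T$ depends on neither $V$ nor $t$.

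Because $X_\alpha$ is nontrivial, every simple object with weights in the root lattice is a summand of some $X_y$. The characters of these objects span the Weyl group invariants in the group algebra of the root lattice. So we can choose finitely many of them, say $V_1,\ldots,V_k$, such that $\kk[T]$ is a finitely generated module over the algebra generated by their characters. Put $z_j=z_{V_j}$ and $f_j(t)=\chi_{V_j}(tt_0)$. Then (2) and (3) hold.
\end{proof}

We fix these data, and we let $E>0$ bound the areas of the webs that occur in $z_1,\ldots,z_k$. For a real number $a\geq0$ define
$$F_a=\operatorname{span}\{\psi(w): |w|\leq a\}\subset\OO.$$
Then $1\in F_0$ and $f_jF_a\subset F_{a+E}$. By Proposition \ref{prop:psi}(1), the space $F_a$ is spanned by the images of the thick reduced webs of area at most $a$. In particular it is finite-dimensional.

\begin{lemma}\label{lem:degree}
There is a constant $C$ such that every element of the image of $\psi$ with degree at most $D$ lies in $F_{C(D+1)}$.
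\end{lemma}

\begin{proof}
Let a polynomial ring $\Pi$ in $k$ variables act on $\OO$ through the $f_j$. Choose module generators of $\OO$, one of which is $1$, giving a surjection $\Pi^n\to\OO$. Multiplication by each variable of $\OO$, or by its inverse, lifts to a matrix over $\Pi$. So a Laurent polynomial of degree at most $D$ lifts to a vector of degree at most $C_1D$, for some constant $C_1$.

The image of $\psi$ is a $\Pi$-submodule. Choose a finite Gr\"obner basis $\{g_i\}$ of its preimage in $\Pi^n$, for a term order that refines degree. By the division algorithm, a vector of degree at most $C_1D$ in the preimage has the form $\sum_i\pi_ig_i$ with $\deg\pi_i\leq C_1D$. The images of the $g_i$ lie in some $F_{a_0}$, so the image of this vector lies in $F_{a_0+EC_1D}$.
\end{proof}

\section{Cuts and collars}\label{sec:cuts}

This section contains three lemmas about thick reduced webs in $\WW_x$. The first shows that cuts crossing few edges are ordered by the area above them. We always put pairs of cuts in general position.

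\begin{lemma}\label{lem:nest}
For every $b$ there is a constant $c(b)>0$ with the following property. Let $\gamma$ and $\gamma'$ be cuts of a thick reduced web, each crossing at most $b$ edges. If the area above $\gamma'$ exceeds the area above $\gamma$ by more than $c(b)$, then $\gamma'$ is disjoint from $\gamma$ and lies below it.
\end{lemma}

\begin{proof}
Suppose the cuts meet. Then their union is connected, so the region below $\gamma$ and above $\gamma'$ is a disjoint union of open disks. Edges cross the boundaries of these disks at most $2b$ times in all. The web has no closed components, so at most $2b$ of the disks contain vertices. Each contains a reduced web with at most $2b$ endpoints. By Lemma \ref{lem:finite}, their total area is bounded in terms of $b$. If $c(b)$ exceeds this bound, then the cuts must be disjoint, and the areas determine their order.
\end{proof}

The second lemma finds such a cut in the middle of a tall web. The curves in its proof are cylindrical versions of the arcs in the band diagrams of \cite{RT}.

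\begin{lemma}\label{lem:middle}
For every $\varepsilon>0$ there is a number $b$ with the following property. Given $K$, for all sufficiently large $a$, every thick reduced web $w$ with $|w|\leq a$ and $h(w)\geq\varepsilon a$ has a cut that crosses at most $b$ edges and has area greater than $K$ on each side.
\end{lemma}

\begin{proof}
Write $h=h(w)$. Let the {\it depth} of a face be the least number of edges crossed by a path from the top boundary to that face. Let $1\leq d\leq h$, and consider the union of the faces of depth less than $d$. Its boundary modulo $2$ consists of the top circle and the edges that separate depth $d-1$ from depth $d$. So these edges contain a simple cycle $\gamma_d$ that goes around the cylinder.

The cycles $\gamma_d$ have no edges in common. Every face of depth less than $d$ can be reached from the top without crossing $\gamma_d$, so $\gamma_j$ lies weakly above $\gamma_d$ for $j<d$. Depths around a vertex differ by at most $\Delta$, so $\gamma_j$ lies strictly below $\gamma_d$ for $j>d+\Delta$.

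The web has $O(a)$ edges and $h\geq\varepsilon a$. Hence for some $d$ between $h/3$ and $2h/3$, the number of edges of $\gamma_d$ is at most a constant $b_0$ depending only on $\varepsilon$. A cut running just below $\gamma_d$ crosses at most $b=\Delta b_0$ edges. Each side of it contains at least $h/3-\Delta-1$ of the cycles. Every cycle contains a vertex, and a vertex lies on at most $\Delta$ cycles. So the area on each side tends to infinity with $a$.
\end{proof}

The third lemma says that a loop can increase the area of a web only by changing it near the boundary. We first make ``near'' precise.

\begin{definition}
Let $\rho\geq1$ and let $w$ be a web on the cylinder. Let $\Gamma_\rho$ be the subgraph induced on the top endpoints and the vertices joined to them by chains of at most $\rho$ edges. The {\it top $\rho$-collar} of $w$ is the part of $w$ in the smaller cylinder formed by a regular neighborhood of the union of $\Gamma_\rho$ and the top circle, together with all complementary disks. The {\it bottom $\rho$-collar} is defined symmetrically.
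\end{definition}

Fix $\rho$. The graph $\Gamma_\rho$ has bounded size, so Lemma \ref{lem:finite} bounds the area in the complementary disks. Thus the thick reduced webs in $\WW_x$ have only finitely many different $\rho$-collars. Every component of a top collar meets the top boundary, so a homeomorphism that fixes the top boundary cannot permute its edges. We may therefore choose once and for all a starting point on the lower boundary of each top collar, and similarly for bottom collars. Finally, note that if $P$ is the top $\rho$-collar of a web $PAB$, then it is also the top $\rho$-collar of $PA$.

\begin{lemma}\label{lem:local}
There are a number $\rho$ and a finite set $\mathcal{P}$ of webs with the following property. Let $w$ be thick and reduced, and write $w=PR$ where $P$ is its top $\rho$-collar. If a web $w'$ with $|w'|>|w|$ occurs in $\mathsf{N}(z_1w)$, then $w'=P'R$ for some $P'\in\mathcal{P}$. The symmetric statement holds for $\mathsf{N}(wz_1)$ and the bottom $\rho$-collar.
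\end{lemma}

\begin{proof}
The web $w'$ is obtained from $Zw$ by reduction steps, where $Z$ is a web occurring in $z_1$. By (R1), each relation lowers area by at least a fixed $\delta>0$. Since $|w'|>|w|$, relations are applied at most $n=\lceil E/\delta\rceil$ times. The other steps delete circles.

At any stage, call a vertex {\it old} if it is a vertex of $w$ that has not been removed. Call an edge {\it old} if it is an edge of $w$ and each of its ends is an old vertex or a bottom endpoint. A left-hand side whose vertices and internal edges were all old would already occur in $w$. (Its internal faces would be empty in $w$, since $w$ has no closed components.) This is impossible because $w$ is reduced.

Left-hand sides are connected and have at most $s$ vertices. So each old vertex removed by a step is joined, by fewer than $s$ old edges, to an old vertex that meets an edge which is not old. In $w$, the latter vertex is adjacent to a top endpoint or to a vertex removed earlier. By induction, the vertices of $w$ removed in the first $j$ applications are within $js$ edges of the top.

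Take $\rho=ns+1$. An edge that is not old is assembled from arcs in $Z$, arcs in the disks of earlier steps, and pieces of edges of $w$ that meet the top or a removed vertex. Unless it ends on the bottom boundary, all of these pieces of $w$ lie in $\Gamma_\rho$. By induction, the vertices and internal edges of each left-hand side and each deleted circle therefore lie in the cylinder occupied by $ZP$. So every step can be performed there, and $w'=P'R$.

The web $P'$ has area at most $|P|+E$, the same boundary as $P$, and no closed components. So there are finitely many possibilities for $P'$. The proof for $wz_1$ is the same.
\end{proof}

\section{There is no Kuperberg system in rank at least three}\label{sec:main}

We now combine the results above. The heart of the argument is that multiplication by a loop enlarges $F_a$ by a bounded number of dimensions.

\begin{proposition}\label{prop:bounded}
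There is an integer $C$ such that $\dim(F_a+f_1F_a)\leq\dim F_a+C$ for all sufficiently large $a$.
\end{proposition}

\begin{proof}
Call a thick reduced web $w$ with $|w|\leq a$ {\it exceptional} if $f_1\psi(w)\notin F_a$. It suffices to bound the number of exceptional webs independently of $a$. Let $w$ be exceptional, with $a$ large.

{\em Step 1: the web is tall.} The element $f_1\psi(w)=\psi(z_1w)$ lies in the image of $\psi$. By Proposition \ref{prop:psi}(4) and Lemma \ref{lem:degree}, it lies in $F_{C'(h(w)+1)}$ for a constant $C'$. So $h(w)\geq\varepsilon a$ for a fixed $\varepsilon>0$. Choose $b$ as in Lemma \ref{lem:middle}, and enlarge it so that it also bounds the number of endpoints of every $\rho$-collar. Put $c=c(b)$.

{\em Step 2: the web grows at both ends.} Since $\psi(\mathsf{N}(z_1w))\notin F_a$, some web $w'$ with $|w'|>a$ occurs in $\mathsf{N}(z_1w)$. By Lemma \ref{lem:central} it also occurs in $\mathsf{N}(wz_1)$. The difference $g=|w'|-|w|$ satisfies $0<g\leq E$, so
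\begin{equation}\label{eq:window}
a-E<|w|\leq a.
\end{equation}
Let $P$ and $Q$ be the top and bottom $\rho$-collars of $w$. They are disjoint by Lemma \ref{lem:nest}, so $w=PMQ$ for some web $M$. Lemma \ref{lem:local} gives two factorizations
\begin{equation}\label{eq:two}
w'=P'MQ=PMQ',
\end{equation}
where $P,P',Q$ belong to finite sets that do not depend on $a$. Note that $g=|P'|-|P|$.

{\em Step 3: cuts can be shifted.} Suppose that $M=AB$, where the cut between $A$ and $B$ crosses at most $b$ edges and $|A|,|B|>c+E$. We claim that there are factorizations $M=A^+B^+=A^-B^-$, along cuts carrying the same word as the given one, such that
\begin{equation}\label{eq:shift}
PA^+=P'A\qquad\text{and}\qquad P'A^-=PA.
\end{equation}
In particular $|A^\pm|=|A|\pm g$.

To see this, consider the cut of $w'$ just below $P'A$ in the first factorization of \eqref{eq:two}. The area above it is $|P|+|A|+g$. In the second factorization, the cuts that bound $M$ have areas $|P|$ and $|P|+|M|$ above them. The differences are $|A|+g$ and $|B|-g$, and both exceed $c$. By Lemma \ref{lem:nest}, our cut lies between these two and so factors $M$. This gives $A^+$ and $B^+$. Exchanging the roles of the two factorizations gives $A^-$ and $B^-$, since $|A|-g$ and $|B|+g$ also exceed $c$.

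Moreover, $A^+$ is determined by $P'$ and $A$. Indeed $w=PA^+B^+Q$, so $P$ is the top $\rho$-collar of $PA^+$. By \eqref{eq:shift}, the web $A^+$ is the part of $P'A$ below its top $\rho$-collar.

{\em Step 4: counting.} By Step 1 and Lemmas \ref{lem:middle} and \ref{lem:nest}, there is at least one factorization $M=AB$ to which Step 3 applies. Replace $A$ by $A^-$ repeatedly, until we reach a factorization $M=A_0B_0$ with
$$c+E<|A_0|\leq c+2E.$$
Then put $A_{j+1}=A_j^+$ and $B_{j+1}=B_j^+$, until we reach an index $n$ with $|B_n|\leq c+E$. Now
$$w=PA_nB_nQ,$$
and $A_n$ is determined by $P'$, $A_0$, and $n$. The webs $A_0$ and $B_n$ have bounded area, boundedly many endpoints, and no closed components. So the tuple $(P,P',A_0,B_n,Q)$ belongs to a finite set that does not depend on $a$. The tuple determines $g$, and
$$|w|=|P|+|A_0|+ng+|B_n|+|Q|.$$
By \eqref{eq:window}, each tuple allows at most $E/g+1$ values of $n$. This bounds the number of exceptional webs.
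\end{proof}

A bound of this kind is possible only for functions of one variable, which gives our first main theorem.

\begin{theorem}\label{thm:main}
Let $\g$ be a complex simple Lie algebra. The representation category of $\g$, or of $U_q(\g)$ at generic $q$, has a Kuperberg system if and only if $\g$ has rank at most two.
\end{theorem}

\begin{proof}
Example \ref{ex:rank2} covers rank at most two. Suppose there is a Kuperberg system with $\ell\geq3$. By Proposition \ref{prop:psi}(3), the algebra $\kk[f_1,\ldots,f_k]$ has transcendence degree $\ell-1\geq2$. Number the loops so that $f_1$ and $f_2$ are algebraically independent. Let $C$ be as in Proposition \ref{prop:bounded}, fix a sufficiently large $a\geq CE$, and put
$$G_n=F_a+f_1F_a+\cdots+f_1^nF_a.$$
Multiplication by $f_1$ maps $G_n/G_{n-1}$ onto $G_{n+1}/G_n$, and $\dim G_1/G_0\leq C$. Hence
$$\dim G_n\leq\dim F_a+nC.$$
On the other hand, $F_a$ contains $1,f_2,\ldots,f_2^C$. So $G_n$ contains the linearly independent elements $f_1^if_2^j$ for $0\leq i\leq n$ and $0\leq j\leq C$, and
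$$\dim G_n\geq(n+1)(C+1).$$
These inequalities are incompatible for large $n$.
\end{proof}

\section{Closed $\mathfrak{sl}_r$ webs cannot be evaluated by lowering the number of vertices}\label{sec:closed}

In this section we specialize to the usual $\mathfrak{sl}_r$ webs and allow arbitrary relations. The argument is independent of the previous three sections.

The labels are $1,\ldots,r-1$, with $X_j=\bigwedge^j\kk^r$ and $j^*=r-j$. Vertices are trivalent, and their outgoing labels sum to a multiple of $r$. Conventions in the literature change the invariant of a web by a nonzero scalar, which does not matter here. We write $\Lambda=\mathbb{Z}^r/\mathbb{Z}(1,\ldots,1)$, with standard generators $e_1,\ldots,e_r$.

\begin{definition}
A {\it state} of an $\mathfrak{sl}_r$ web assigns a weight of $X_j$ to each oriented edge labeled $j$. Reversing an edge negates its weight, and the outgoing weights at each vertex sum to zero. A {\it boundary state} assigns weights only at the endpoints.
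\end{definition}

Boundary states index the standard basis of the tensor product on the boundary. In the classical case, the coefficient of a boundary state in the invariant of a web is, up to sign, the number of states that extend it \cite[Lemma 5.4]{FLL}; see also \cite{RT2}. In the quantum case the coefficient is a sum over the same states, and it specializes to the classical one. In both cases we obtain:
\begin{equation}\label{eq:nocancel}
\text{a boundary state has nonzero coefficient if and only if it extends to a state.}
\end{equation}

Fix a finite set of valid identities $p=\sum_ic_ip_i$ between $\mathfrak{sl}_r$ webs in a disk. We make no assumptions about their form.

\begin{definition}
An {\it evaluation} of a closed web $w$ is a finite rooted tree of closed webs. The root is $w$, the children of each inner node are the terms obtained from it by one application of an identity, and the leaves have no vertices. Circles may be deleted at any time. The {\it depth} of the evaluation is the largest number of applications on a path from the root to a leaf.
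\end{definition}

For $r=3$, Kuperberg's relations evaluate a closed web with $N$ vertices in depth at most $N/2$. For larger $r$ no linear bound is possible.

\begin{theorem}\label{thm:cube}
Let $r\geq4$. For each $n\geq1$ there is a closed $\mathfrak{sl}_r$ web $w_n$ with $12n^2$ vertices such that the following holds. For every finite set of identities there is a constant $c>0$ such that every evaluation of $w_n$ has depth at least $cn^3$.
\end{theorem}

\begin{proof}
Since $r\geq4$, there is a homomorphism $\pi:\Lambda\to\mathbb{R}^3$ that sends $e_1,e_2,e_3$ to the standard basis. A state $\sigma$ of a web $w$ in a disk determines a function $\eta$ from the faces to $\mathbb{R}^3$, unique up to adding a constant, whose change on crossing an edge is $\pi$ of the weight of that edge. (We orient the edge to the left of the direction of crossing.) Define
$$\Vol(w,\sigma)=\frac16\sum_v\det\bigl(\eta(F_1),\eta(F_2),\eta(F_3)\bigr),$$
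where $v$ runs over the vertices and $F_1,F_2,F_3$ are the faces at $v$ in counterclockwise order.

Adding a constant vector $u$ to $\eta$ changes the determinant at $v$ by the inner product of $u$ with
$$\eta(F_1)\times\eta(F_2)+\eta(F_2)\times\eta(F_3)+\eta(F_3)\times\eta(F_1).$$
The contributions from the two ends of an internal edge cancel. So the total change depends only on $u$ and the boundary state. In particular $\Vol$ is well defined for closed webs. It is the signed volume enclosed by the image of the dual triangulation.

Now apply an identity $p=\sum_ic_ip_i$ to a closed web $w$ with a state $\sigma$. By \eqref{eq:nocancel}, the boundary state that $\sigma$ induces on $p$ has nonzero coefficient in $p$. It therefore has nonzero coefficient in some $p_i$ with $c_i\neq0$, and so it extends to a state of $p_i$. This gives a state $\sigma'$ on a child $w'$ that agrees with $\sigma$ outside the disk.

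The difference $\Vol(w,\sigma)-\Vol(w',\sigma')$ is the difference of the sums over $p$ and $p_i$. By the previous paragraph it depends only on the states of these two webs. There are finitely many possibilities, so it is bounded in absolute value by a constant $C>0$. Deleting a circle does not change the volume, and a web without vertices has volume zero. Following states from the root to a leaf, we see that every evaluation of $w$ has depth at least $|\Vol(w,\sigma)|/C$.

It remains to construct $w_n$. Take the surface of the cube in $\Lambda\otimes\mathbb{R}$ spanned by $ne_1,ne_2,ne_3$. Divide it into unit squares, and divide each square along its diagonal $e_i+e_j$. The result is a triangulated sphere with $12n^2$ triangles, and each edge vector is, up to sign, a weight of $X_1$ or $X_2$. Remove a point from one face of the dual graph. This gives a closed web $w_n$, and the edge vectors define a state with volume $\pm n^3$.
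\end{proof}

\begin{corollary}\label{cor:cube}
Let $r\geq4$, and give the vertices of $\mathfrak{sl}_r$ webs any positive areas. For every finite set of identities satisfying {\rm (R1)}, there is a closed web that has vertices, has no circle bounding an empty disk, and admits none of the identities.
\end{corollary}

\begin{proof}
Otherwise we could evaluate $w_n$ by applying identities for as long as possible. Each application lowers area by at least a fixed amount, so the depth would be $O(n^2)$. This contradicts Theorem \ref{thm:cube}.
\end{proof}

We end with two problems that our methods leave open. Corollary \ref{cor:cube} needs no condition on distances but concerns only the usual generators. Theorem \ref{thm:main} allows all generators but uses (R2) in Lemma \ref{lem:thin}. We expect that the condition is not needed.

\begin{conjecture}
Theorem \ref{thm:main} remains true if {\rm (R2)} is omitted from Definition \ref{def:rel}.
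\end{conjecture}

Both of our arguments use the strict inequality in (R1). The $\mathfrak{sl}_4$ basis of \cite{GPPSS} chooses among webs of equal size by applying benzene moves in a preferred direction, which suggests the following question.

\begin{question}
Suppose that (R1) is weakened to $|p_i|\leq|p|$, while reduction is still required to terminate. Is there a simple Lie algebra of rank at least three for which finitely many such relations cut out a web basis?
\end{question}

\end{document}
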